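\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{linthm}{Linearity Theorem}

\title{Endomorphisms of projective space preserving a distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

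\begin{abstract}
  We classify endomorphisms of complex projective space that preserve a
  fibration, a foliation or a distribution, in every dimension and
  codimension.
\end{abstract}

\maketitle

%
%
\section*{Introduction}
A dynamical system that respects a fibration or a foliation can be
studied along the leaves and across them, so one would like to know
which systems do. Dabija and Jonsson~\cite{DJ} settled this for pencils
of curves in the complex projective plane. An irreducible pencil
preserved by an endomorphism of degree at least two either consists of
the lines through a point or has the form $[x^hy^{k-h}:z^k]$. Here we
treat $\P^n$ for all $n$. We allow any codimension, and we assume
neither that the leaves are algebraic nor that they exist.

Let $f:\P^n\to\P^n$ be an endomorphism of algebraic degree $d>1$. A
\emph{distribution} of codimension $q\ge1$ is a saturated coherent
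subsheaf $\cD$ of the tangent sheaf, of rank $n-q$. We call it
\emph{invariant} if $Df(\cD_p)=\cD_{f(p)}$ for generic $p\in\P^n$.
For $\lambda\in\Z^{m+1}$ we write
$x^\lambda=x_0^{\lambda_0}\cdots x_m^{\lambda_m}$.

\begin{mainthm}
  The distribution $\cD$ is invariant under $f$ if and only if there
  are homogeneous coordinates $[x_0:\dots:x_m:y_1:\dots:y_{n-m}]$, a
  $q$-dimensional subspace
  $\Lambda\subset\{\lambda\in\C^{m+1}\mid\sum\lambda_i=0\}$ contained
  in no coordinate hyperplane, and a permutation $\sigma$ of
  $\{0,\dots,m\}$ preserving $\Lambda$, such that the following hold.
  \begin{itemize}
  \item[(i)]
    $\cD$ is the foliation defined by the logarithmic forms
    \[
      \lambda_0\frac{dx_0}{x_0}+\dots+\lambda_m\frac{dx_m}{x_m},
      \qquad\lambda\in\Lambda.
    \]
  \item[(ii)]
    $f=[P_0(x):\dots:P_m(x):R_1(x,y):\dots:R_{n-m}(x,y)]$, and every
    monomial occurring in $P_{\sigma(i)}$ is of the form
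    $x_i^dx^\lambda$ with $\lambda\in\Lambda\cap\Z^{m+1}$.
  \end{itemize}
\end{mainthm}

In particular, invariant distributions are always integrable. Every
$\Lambda$ occurs, as one sees by raising all coordinates to the $d$th
power. For fibrations and in codimension one, the theorem takes the
following forms.

\begin{corA}
  Let $\pi:\P^n\dashrightarrow Y$ be a dominant rational map with
  irreducible generic fiber and $\dim Y=q\ge1$. Suppose that
  $\pi\circ f=g\circ\pi$ for a rational map $g:Y\dashrightarrow Y$.
  Then, in suitable homogeneous coordinates and up to a birational map
  $Y\dashrightarrow(\C^*)^q$, the map $\pi$ is given by $q$ Laurent
  monomials. Thus $Y$ is rational and the generic fiber is the closure
  of a torus orbit.
\end{corA}

\begin{corB}
  Let $\cD$ be invariant of codimension one, so that
  $\Lambda=\C\lambda$. After scaling $\lambda$, and scaling and
  reordering the $x_i$, we are in one of three cases.
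  \begin{itemize}
  \item[(i)]
    $m=1$ and $\cD$ is the pencil of hyperplanes $[x_0:x_1]$.
  \item[(ii)]
    $m\ge2$ and $\lambda=(-k,a_1,\dots,a_m)$ with positive integers
    $a_i$, $\gcd(a_1,\dots,a_m)=1$, so $\cD$ is the pencil
    $[x_1^{a_1}\cdots x_m^{a_m}:x_0^k]$. Here $\sigma$ fixes $\lambda$,
    $P_{\sigma(i)}=x_i^d$ for $i\ge1$, and
    \[
      P_0=x_0^{d-kl}\prod_{j=1}^l(x_0^k+c_jx_1^{a_1}\cdots x_m^{a_m}),
      \qquad 0\le l\le d/k,\quad c_j\in\C^*.
    \]
  \item[(iii)]
    $\lambda$ is of neither of these types, and $P_{\sigma(i)}=x_i^d$
    for all $i$.
  \end{itemize}
\end{corB}

For pencils in $\P^2$ this is the theorem of~\cite{DJ}. Pencils of the
third type, such as $[x_0x_1:x_2x_3]$, first appear in $\P^3$.
The case $n=2$ of the Main Theorem is due to Favre and
Pereira~\cite[Theorem~C]{FP}. They show that an invariant foliation of
the plane has degree at most one, and then go through the list of such
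foliations. The same estimate in higher dimension bounds the degree by
the rank, which is far from determining the foliation. Lo Bianco,
Pereira, Rousseau and Touzet~\cite{LPRT} study codimension one
foliations invariant under rational maps in any dimension, and they
devote a section to endomorphisms of $\P^n$. The part of Corollary~B
about foliations other than pencils should be compared with their work.
I know of no earlier classification of invariant pencils for $n\ge3$,
or of invariant fibrations or foliations of higher codimension. The
dynamics of fibered endomorphisms of $\P^n$ is studied in~\cite{DT}.

We rely on one recent result. It was conjectured for a long time and
appears in a preprint of Luo and Meng~\cite{LM}. A different proof is
given by Matsuzawa and Yoshikawa~\cite{MY}.

\begin{linthm}
  If $f$ is an endomorphism of $\P^n$ of degree $d>1$ and
  $Z\subset\P^n$ is an irreducible Zariski closed set with
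  $f^{-1}(Z)=Z$, then $Z$ is a linear subspace.
\end{linthm}

Some such input is unavoidable, since the classification of pencils
implies this theorem for hypersurfaces; see Section~\ref{sec:remarks}.

Our plan is to represent $\cD$ by a homogeneous multivector field $\xi$
on $\C^{n+1}$. Taking traces of differential forms, we show that the
zero set of $\xi$ is totally invariant, hence a union of linear
subspaces. The main step is to produce, on one of these, an invariant
multivector field of smaller degree. Repeating this leads to a subspace
along which $\xi$ vanishes to the highest possible order. This forces
$\cD$ to be spanned by constant and linear vector fields. The idea of
splitting the pullback of forms by the trace is borrowed from work on
Bott vanishing~\cite{KT}, and it is also the basis of~\cite{MY}. The
descent to smaller subspaces is modeled on adjunction for Frobenius
splittings~\cite{Schwede}.

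%
%
\section{Taking traces}\label{sec:trace}
In the first three sections, $V$ is a finite-dimensional complex vector
space, $S=\C[V]$ is its ring of polynomials, and $F:V\to V$ is a
homogeneous polynomial map of degree $d>1$ with $F^{-1}(0)=\{0\}$. Such
a map is finite, flat and surjective. Its local degree $\mu(x)$ is upper
semicontinuous in the Zariski topology. A \emph{cone} is a Zariski
closed set invariant under scaling. It is \emph{totally invariant} if it
equals its preimage.

We use two standard facts. First, let $Y$ be an irreducible cone with
$F(Y)=Y$. Then $F|_Y$ has topological degree $d^{\dim Y}$. Counting the
preimages of a generic point of $Y$, we see that the generic value
$\mu_Y$ of $\mu$ on $Y$ satisfies
\begin{equation}\label{e:mult}
  \mu_Y\le d^{\codim Y},
  \quad\text{with equality if $Y$ is totally invariant.}
\end{equation}
Second, let $Y$ be a cone with $F^{-1}(Y)\subset Y$. The decreasing
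sequence $F^{-e}(Y)$ is eventually constant, so $Y$ is totally
invariant. Then $F$ permutes the irreducible components of $Y$. Each of
them is totally invariant for an iterate of $F$, and is therefore a
linear subspace by the Linearity Theorem.

By an \emph{$r$-field of degree $\delta$}, where $r\ge1$, we mean a
nonzero homogeneous polynomial map $\xi:V\to\ext{r}V$ of degree $\delta$
whose values are decomposable. It is \emph{primitive} if its
coefficients have no common factor. It is \emph{invariant}, with
\emph{multiplier} $h\in S$, if
\begin{equation}\label{e:inv}
  \ext{r}DF(x)\,\xi(x)=h(x)\,\xi(F(x))\qquad\text{for all $x\in V$}.
\end{equation}
In that case $h$ is nonzero and homogeneous of degree $b(d-1)$, where
\[
  b:=r-\delta .
\]
In particular $b\ge0$; in the plane this is the estimate of~\cite{FP}
mentioned above. The field $\xi$ is also invariant for $F^e$, with
multiplier $h_e=\prod_{0\le j<e}h\circ F^j$.

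Fix an invariant $r$-field $\xi$, not necessarily primitive. Let
$I\subset S$ be the ideal generated by its coefficients and let $\Sigma$
be the zero set of $I$. We write $\cO_x$ for the ring of holomorphic
germs at $x$, and $I_x=I\cO_x$.

Given $x\in V$, choose small neighborhoods $U$ of $x$ and $U'$ of $F(x)$
such that $F:U\to U'$ is a branched covering of degree $\mu(x)$. The
\emph{trace} $\Tr\beta$ of a holomorphic form $\beta$ on $U$ is obtained
by pushing $\beta$ forward on each sheet and summing. It is a classical
fact that $\Tr\beta$ is holomorphic on all of $U'$: over a generic point
of the branch locus one checks this for the map $(t,s)\mapsto(t^k,s)$,
and then Hartogs' theorem applies. The trace is $\cO_{F(x)}$-linear and
$\Tr F^*\beta=\mu(x)\beta$.

\begin{lem}\label{L:trace}
  If $g\in I_x$, then $\Tr(g/h)\in I_{F(x)}$. In particular, if
  $h\in I_x$, then $F(x)\notin\Sigma$.
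\end{lem}
\begin{proof}
  Write $g=\beta(\xi)$ for a holomorphic $r$-form $\beta$.
  By~\eqref{e:inv}, the pullback of $\xi$ to each sheet is $\xi/h$.
  Hence $\Tr(g/h)=(\Tr\beta)(\xi)$, which lies in $I_{F(x)}$. Taking
  $g=h$ gives $\mu(x)\in I_{F(x)}$.
\end{proof}

\begin{lem}\label{L:zeros}
  The cone $\Sigma$ is totally invariant. If $Z$ is a totally invariant
  irreducible component of $\Sigma$, then
  \begin{itemize}
  \item[(i)] $h$ does not vanish identically on $Z$;
  \item[(ii)] $\ker DF(z)\cap\ker D\xi(z)=0$ for generic $z\in Z$.
  \end{itemize}
\end{lem}
\begin{proof}
  If $x\notin\Sigma$, then $h\in I_x=\cO_x$, so $F(x)\notin\Sigma$. Thus
  $F^{-1}(\Sigma)\subset\Sigma$ and $\Sigma$ is totally invariant.

  Suppose that $h$ vanishes on $Z$, and pick $z\in Z$ on no other
  component of $\Sigma$. Since $h_e$ is a product of $e$ functions
  vanishing on $Z$, the Nullstellensatz gives $h_e\in I_z$ for large
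  $e$. Lemma~\ref{L:trace} for $F^e$ now yields $F^e(z)\notin\Sigma$,
  which is absurd. This proves~(i).

  For~(ii), take $z$ so that $h(z)\ne0$, so that $F|_Z$ is a local
  isomorphism at $z$, and so that $z$ and $F(z)$ lie on no other
  component of the scheme defined by $I$, embedded or not. Set
  $B=\cO_z/I_z$ and $B'=\cO_{F(z)}/I_{F(z)}$. As $h$ is a unit at $z$,
  we get $F^*I_{F(z)}\subset I_z$ from~\eqref{e:inv}, and
  $\Tr I_z\subset I_{F(z)}$ from Lemma~\ref{L:trace}. So $F^*:B'\to B$
  is well defined, and $\mu(z)^{-1}\Tr$ is a left inverse. Write
  $B=B'\oplus C$ as a $B'$-module.

  At the generic point of the germ of $Z$, both $B$ and $B'$ have length
  equal to the multiplicity of $I$ along $Z$. Since $F|_Z$ is a local
  isomorphism, it follows that $C$ is supported on a proper analytic
  subset of $Z$. But $B$ has no embedded components, so $C=0$. Thus
  $F^*:B'\to B$ is an isomorphism. Hence $DF(z)$ is injective on the
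  Zariski tangent space of $B$, which is $\ker D\xi(z)$.
\end{proof}

%
%
\section{Lifting vector fields}\label{sec:lift}
In this section the invariant $r$-field $\xi$ is assumed primitive, so
that $\codim\Sigma\ge2$. Consider the graded module of polynomial vector
fields
\[
  G=\{v\in V\otimes S\mid v\wedge\xi=0\}.
\]
It is reflexive of rank $r$, and we use the same letter for the
associated sheaf. Outside $\Sigma$, it is a subbundle of the tangent
bundle whose determinant is generated by $\xi$. Consequently, if
$v_1,\dots,v_r$ is a basis of $G$ near any point of $V$, then
$v_1\wedge\dots\wedge v_r$ equals $\xi$ up to a unit.

By flatness, $F^*G$ is the module of those $v\in V\otimes S$ with
$v\wedge(\xi\circ F)=0$. It is reflexive, and is generated by the
elements $v\circ F$, $v\in G$. By~\eqref{e:inv} we have a homomorphism
\[
  \Phi:G\to F^*G,\qquad \Phi(v)=DF\cdot v.
\]
Outside the totally invariant set $\Sigma$, this is a map of vector
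bundles with determinant $h$. By reflexivity, $\Phi$ is an isomorphism
on the whole open set $\{h\ne0\}$.

\begin{lem}\label{L:free}
  Let $W\subset V$ be a totally invariant linear subspace on which $h$
  does not vanish identically. Then $G$ is locally free at a generic
  point of $W$.
\end{lem}
\begin{proof}
  Let $Y$ be the cone where $G$ is not locally free. We first show that
  $F^{-1}(Y)\subset Y$. Take $F:U\to U'$ near a point $x$, as in
  Section~\ref{sec:trace}, and let $\alpha$ be a section of the dual
  sheaf $G^\vee$ over $U$. Outside $\Sigma$, $\alpha$ is locally the
  restriction to $G$ of a holomorphic $1$-form. Summing over the sheets
  therefore defines a holomorphic section $\Tr\alpha$ of $G^\vee$ on
  $U'\setminus\Sigma$, and this extends to $U'$ by reflexivity. The map
  $\mu(x)^{-1}\Tr$ is a left inverse of the pullback
  $G^\vee_{F(x)}\to G^\vee_x$ induced by $\Phi$. So $G^\vee_{F(x)}$ is a
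  direct summand of $G^\vee_x$ as an $\cO_{F(x)}$-module. If
  $x\notin Y$, then $G^\vee_x$ is free over $\cO_x$, hence over
  $\cO_{F(x)}$. Then $G^\vee_{F(x)}$ is free, and so is its dual
  $G_{F(x)}$.

  Now suppose that $W$ lies in an irreducible component $Y_0$ of $Y$.
  No $h_e$ vanishes identically on $W$, so we may pass to an iterate and
  assume that $Y_0$ is totally invariant. Let $\cO$ be the algebraic
  local ring of $V$ at the generic point of $Y_0$, and let $J\subset\cO$
  be the $r$th Fitting ideal of $G$. Since this Fitting ideal defines
  $Y$, the length of $\cO/J$ is finite and positive. As $h$ is a unit in
  $\cO$, the isomorphism $\Phi$ shows that $(F^*J)\cO=J$. On the other
  hand, by flatness, the length of $\cO/(F^*J)\cO$ is $\mu_{Y_0}$ times
  that of $\cO/J$. This is a contradiction, since $\mu_{Y_0}>1$
  by~\eqref{e:mult}.
\end{proof}

\begin{lem}\label{L:tangent}
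  For $W$ as in Lemma~\ref{L:free}, all sections of $G$ are tangent to
  $W$.
\end{lem}
\begin{proof}
  Set $c=\codim W$ and consider the cone
  \[
    E=\{x\in V\mid\mu(F^j(x))\ge d^c\ \text{for all $j\ge0$}\}.
  \]
  It contains $W$ by~\eqref{e:mult}, and $F(E)\subset E$. Among the
  irreducible components of $E$ containing $W$, consider those of
  maximal dimension. The map $F$ sends each of them onto another, so one
  of them, say $Y$, satisfies $F^p(Y)=Y$ for some $p\ge1$. The local
  degree of $F^p$ is at least $d^{pc}$ on $Y$. By~\eqref{e:mult} we get
  $\codim Y\ge c$, that is, $Y=W$. Hence $E$ coincides with $W$ near a
  generic point $z\in W$.

  By Noetherianity there is $k$ such that $E$ is defined by the
  conditions with $j<k$. We may assume $h_k(z)\ne0$. Let $v_k$ be a
  section of $G$ near $F^k(z)$. Since $\Phi$ is invertible at
  $z,\dots,F^{k-1}(z)$, there are unique sections $v_j$ of $G$ near
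  $F^j(z)$ with $DF\cdot v_j=v_{j+1}\circ F$ for $0\le j<k$. The fields
  $v_0$ obtained in this way generate $G$ at $z$.

  Now $F$ intertwines the local flows of $v_j$ and $v_{j+1}$, so $\mu$
  is constant along the orbits of $v_j$. Thus the orbit of $z$ under
  $v_0$ stays in $E$, hence in $W$, and $v_0(z)\in W$. So all sections
  of $G$ are tangent to $W$ at generic points of $W$, and by continuity
  at all points.
\end{proof}

%
%
\section{Restricting to the zero set}\label{sec:restrict}
We return to an arbitrary invariant $r$-field $\xi$ of degree $\delta$,
with multiplier $h$ and $b=r-\delta$. Our aim is the following result.

\begin{prop}\label{P:vertex}
  There are an integer $e\ge1$ and a linear subspace $W\subset V$ of
  dimension $b$, totally invariant for $F^e$, on which $h_e$ does not
  vanish identically.
\end{prop}

It is proved by induction on $\delta$, using the next lemma. Fields that
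are not primitive may appear along the way, even if $\xi$ is primitive.

\begin{lem}\label{L:restrict}
  Assume $b\ge1$ and $\delta\ge1$. After replacing $F$ by an iterate,
  there are a totally invariant linear subspace $Z\subset V$ and an
  $(r-1)$-field $\zeta$ on $Z$ of degree $\delta-1$ that is invariant
  for $F|_Z$, with multiplier a nonzero constant times $h|_Z$.
\end{lem}
\begin{proof}
  Note that $r\ge2$ and $0\in\Sigma$. Let $Z$ be an irreducible
  component of $\Sigma$ of maximal dimension. By Lemma~\ref{L:zeros} and
  the Linearity Theorem we may assume that $Z$ is a totally invariant
  linear subspace, and then $h|_Z\not\equiv0$. The map $F_Z:=F|_Z$ is
  finite and flat, and $DF(z)$ is an automorphism of $Z$ for generic
  $z\in Z$.

  \smallskip
  \emph{First case: $Z$ is a hyperplane.} Write $Z=\{u=0\}$ with $u$
  linear. Then $u\circ F=cu^d$ with $c\in\C^*$, so $DF(x)Z\subset Z$ for
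  every $x\in V$. Since $u$ divides $\xi$, the contraction of $\xi$ with
  $u$ can be written as $u\eta$, where $\eta:V\to\ext{r-1}Z$ is
  polynomial of degree $\delta-1$, with decomposable values.
  Contracting~\eqref{e:inv} with $u$ and dividing by $cu^d$, we obtain
  \[
    d\cdot\ext{r-1}DF\,\eta=h\cdot(\eta\circ F).
  \]
  It remains to see that $\zeta:=\eta|_Z$ is nonzero.

  Suppose that a nonzero polynomial map $\omega:V\to\ext{s}Z$ satisfies
  $\ext{s}DF\,\omega=h'\cdot(\omega\circ F)$ with $h'\in S$, and
  vanishes to order exactly $j$ along $Z$. The left-hand side vanishes
  to order exactly $j$, and the right-hand side to order at least $dj$.
  Hence $j=0$. As $\xi$ vanishes on $Z$, this shows that $\xi$ does not
  take its values in $\ext{r}Z$, so $\eta\ne0$. Applied to $\eta$, it
  then shows that $\eta|_Z\ne0$.

  \smallskip
  \emph{Second case: $\codim Z\ge2$.} Now $\xi$ is primitive, and the
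  results of Section~\ref{sec:lift} apply with $W=Z$. We begin with the
  local structure of $G$ at a generic point $z\in Z$.

  By~\eqref{e:mult} we have $\mu(z)>1$, so there is a nonzero vector
  $\nu\in\ker DF(z)$. Lemma~\ref{L:zeros} gives
  $\partial_\nu\xi(z)\ne0$. Differentiate~\eqref{e:inv} at $z$ in the
  direction $\nu$. Since $\xi$ vanishes at $z$ and at $F(z)$, we get
  $\ext{r}DF(z)\,\partial_\nu\xi(z)=0$. As $DF(z)$ is injective on $Z$,
  we conclude that
  \begin{equation}\label{e:transv}
    \partial_\nu\xi(z)\notin\ext{r}Z.
  \end{equation}
  In particular $\xi$ vanishes to order exactly one at $z$. By
  Lemmas~\ref{L:free} and~\ref{L:tangent}, $G$ has a local basis, and
  its values at $z$ lie in $Z$. These values must then span a space of
  dimension exactly $r-1$. This holds at all generic points of $Z$, so
  near $z$ we can choose a basis $v_1,\dots,v_{r-1},w$ of $G$ with
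  \begin{equation}\label{e:basis}
    \xi=v_1\wedge\dots\wedge v_{r-1}\wedge w,\qquad w|_Z=0.
  \end{equation}
  By~\eqref{e:transv}, $\partial_\nu w(z)\notin Z$.

  Next we show that the normal linear part of $w$ is a multiple of a
  constant matrix. Set $N=V/Z$, let $\fp\subset S$ be the ideal of $Z$,
  and put
  \[
    K=\ker\bigl(G/\fp G\to V\otimes\C[Z]\bigr).
  \]
  This is a graded $\C[Z]$-module of rank one, whose elements are
  represented by the fields in $G$ that vanish on $Z$. The derivative of
  such a field at a point of $Z$ induces an endomorphism of $N$. It is
  zero for fields in $\fp G$, by Lemma~\ref{L:tangent}. We thus get a
  homomorphism
  \[
    L:K\to\End(N)\otimes\C[Z],
  \]
  and we have just seen that $L\ne0$. Its image is graded of rank one,
  so it equals $\fa L_0$, where $\fa\subset\C[Z]$ is an ideal whose
  elements have no common factor, and $L_0\in\End(N)\otimes\C[Z]$ is
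  homogeneous of some degree $\varepsilon\ge0$.

  Modulo $\fp$, the map $\Phi$ induces $G/\fp G\to F_Z^*(G/\fp G)$. Since
  $F_Z$ is flat, the kernel of $F_Z^*(G/\fp G)\to V\otimes\C[Z]$ is
  $F_Z^*K$. Hence $\Phi$ maps $K$ into $F_Z^*K$. Explicitly, if $v\in G$
  vanishes on $Z$, then
  \[
    DF\cdot v\equiv\sum_i s_i\,(w_i\circ F)\pmod{\fp F^*G}
  \]
  with $s_i\in S$ and with $w_i\in G$ vanishing on $Z$. Composing with
  $F_Z^*L$ gives a homomorphism
  \[
    \Psi:K\to\C[Z]\cdot(L_0\circ F_Z),\qquad
    \Psi(v)=\sum_i s_i|_Z\,\bigl(L(w_i)\circ F_Z\bigr).
  \]
  It is nonzero, because $\Phi$ is invertible at a generic point of $Z$.
  As $K$ has rank one, there is a nonzero rational function $\kappa$ on
  $Z$ such that $\Psi(v)=\kappa a\,(L_0\circ F_Z)$ whenever $L(v)=aL_0$.
  Then $\kappa\fa\subset\C[Z]$, so $\kappa$ is a polynomial.

  We now count degrees. If $v$ is homogeneous of degree $k$, we may take
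  $s_i$ and $w_i$ homogeneous with $\deg s_i+d\deg w_i=k+d-1$. Since $L$
  lowers degrees by one, both $L(v)$ and $\Psi(v)$ have degree $k-1$.
  Therefore $\deg\kappa+d\varepsilon=\varepsilon$. It follows that
  $\varepsilon=0$ and that $\kappa$ is a nonzero constant.

  Finally we define $\zeta$. At a generic point $z\in Z$, multiply $w$
  by a unit and $v_1$ by its inverse so that $L(w)=L_0$
  in~\eqref{e:basis}, and set
  $\zeta(z)=v_1(z)\wedge\dots\wedge v_{r-1}(z)$. For any $\nu\in V$, the
  derivative $\partial_\nu\xi(z)$ lies in $(\ext{r-1}Z)\wedge V$. Its
  class modulo $\ext{r}Z$ is
  \[
    \zeta(z)\otimes L_0\nu\in\ext{r-1}Z\otimes N.
  \]
  Since $L_0$ is constant and nonzero, $\zeta$ does not depend on the
  choices, and is a homogeneous polynomial of degree $\delta-1$.

  Use such normalized bases at both $z$ and $F(z)$. The matrix of $\Phi$
  at $z$ is then block triangular with determinant $h(z)$. One diagonal
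  block is $\kappa$. The other is the matrix of $DF(z)$ between the
  spans of the $v_i$ at $z$ and at $F(z)$. Hence
  $\ext{r-1}DF_Z\,\zeta=\kappa^{-1}h\cdot(\zeta\circ F_Z)$ on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:vertex}]
  If $b=0$, then $h$ is a nonzero constant and we take $W=\{0\}$.

  If $\delta=0$, then $\xi$ is a constant generator of $\ext{r}W$ for a
  subspace $W$ of dimension $r=b$. By~\eqref{e:inv}, $DF(x)W\subset W$
  for all $x$, so $F$ descends to $V/W$. Thus $F^{-1}(W)$ is a cone
  invariant under translation by $W$. It has dimension $\dim W$, as $F$
  is finite, so it equals $W$. Moreover $h|_W$ is the Jacobian
  determinant of $F|_W$, which is nonzero.

  Otherwise we apply the induction hypothesis to the field $\zeta$ of
  Lemma~\ref{L:restrict}. Since $(r-1)-(\delta-1)=b$, it gives a
  subspace $W\subset Z$ of dimension $b$. As $Z$ is totally invariant
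  and the multiplier of $\zeta$ is proportional to $h|_Z$, this subspace
  has the required properties.
\end{proof}

%
%
\section{Finding the normal form}\label{sec:normal}
Let $\cD$ be a distribution of codimension $q$ invariant under $f$, and
lift $f$ to a homogeneous map $F$ of $V=\C^{n+1}$. The pullback of $\cD$
to $V$ has rank $r=n+1-q$ and contains the radial vector field. Its
Pl\"ucker coordinates form a primitive $r$-field $\xi$, of some degree
$\delta$. Invariance of $\cD$ means that~\eqref{e:inv} holds with a
rational function $h$. Since $\xi\circ F$ vanishes only in codimension
at least two, $h$ is a polynomial. Define $G$ as in
Section~\ref{sec:lift}, and let $W$ be given by
Proposition~\ref{P:vertex}.

\begin{lem}\label{L:linear}
  The module $G$ is freely generated by a basis of $W$, viewed as
  constant vector fields, and by $\delta$ linear vector fields
  $A_1x,\dots,A_\delta x$ with $A_jW\subset W$.
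\end{lem}
\begin{proof}
  Apply Lemmas~\ref{L:free} and~\ref{L:tangent} to an iterate of $F$.
  Near a generic point $z\in W$ we have $\xi=v_1\wedge\dots\wedge v_r$,
  with all $v_i$ tangent to $W$. As $\dim W=b$, we may assume after a
  constant change of basis that $v_{b+1},\dots,v_r$ vanish at $z$. Thus
  $\xi$ vanishes at $z$ to order at least $r-b=\delta$. Being
  homogeneous of degree $\delta$, it satisfies $\xi(z+x)=\xi(x)$.
  Comparing the terms of degree $\delta$ in $x$, we find
  \[
    \xi(x)=v_1(z)\wedge\dots\wedge v_b(z)\wedge
    A_1x\wedge\dots\wedge A_\delta x,\qquad A_j:=Dv_{b+j}(z).
  \]
  In particular $v_1(z),\dots,v_b(z)$ is a basis of $W$. Tangency gives
  $A_jW\subset W$. The $r$ factors on the right lie in $G$ and generate
  it outside $\Sigma$. By reflexivity they form a basis of $G$.
\end{proof}

Set $\bar V=V/W$, and let $\ft\subset\End(\bar V)$ be spanned by the
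maps induced by the $A_j$. It has dimension $\delta$. It contains the
identity, because the radial field lies in $G$.

We now work with $F$ itself rather than an iterate. The module $F^*G$ is
generated by $W$ in degree $0$ and by the $A_jF(x)$ in degree $d$. For
$w\in W$, the element $DF(x)w$ of $F^*G$ has degree $d-1$, so it takes
its values in $W$. Hence $F$ descends to a map
$\bar F:\bar V\to\bar V$. As in the proof of
Proposition~\ref{P:vertex}, $\bar F^{-1}(0)=\{0\}$. Similarly
$DF(x)A_jx$ has degree $d$, so there is a linear map $\theta:\ft\to\ft$
such that
\begin{equation}\label{e:theta}
  D\bar F(x)Ax=\theta(A)\bar F(x),\qquad A\in\ft,\ x\in\bar V.
\end{equation}
It is bijective, since $D\bar F$ is generically invertible.

\begin{lem}\label{L:toral}
  The elements of $\ft$ are simultaneously diagonalizable.
\end{lem}
\begin{proof}
  Let $\fh$ be the set of pairs $(A,A')$ in $\End(\bar V)$ with
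  $D\bar F(x)Ax=A'\bar F(x)$. It is the Lie algebra of the algebraic
  group of pairs $(g,g')$ of linear automorphisms with
  $\bar F\circ g=g'\circ\bar F$. So $\fh$ is closed under brackets and
  under taking nilpotent parts. Let $\fg$ be the set of all $B_0$ that
  begin an infinite sequence $B_0,B_1,\dots$ with $(B_j,B_{j+1})\in\fh$
  for all $j$. This is a Lie algebra, and it contains $\ft$
  by~\eqref{e:theta}.

  For $(A,A')\in\fh$ we have $\bar F(\exp(sA)x)=\exp(sA')\bar F(x)$. Now
  $\bar F$ is surjective and $\|\bar F(x)\|$ is comparable to $\|x\|^d$.
  Hence $\|\exp(sA')\|$ is comparable to $\|\exp(sA)\|^d$, uniformly for
  $s\in\C$. Given a sequence $(B_j)$ as above, apply this to the
  nilpotent parts $N_j$ of the $B_j$. The polynomials
  $s\mapsto\exp(sN_j)$ have degrees $k_j<\dim\bar V$ satisfying
  $k_{j+1}=dk_j$. So $k_0=0$ and $N_0=0$.

  Thus every $A\in\fg$ is diagonalizable, and so is the action of
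  $\operatorname{ad}A$ on $\fg$. An eigenvector of $\operatorname{ad}A$
  with nonzero eigenvalue would be a nonzero nilpotent element of $\fg$.
  Hence $\fg$ is abelian, and the lemma follows.
\end{proof}

Choose coordinates $x_0,\dots,x_m$ on $\bar V$ in which $\ft$ is
diagonal, and complete them to coordinates $(x,y)$ on $V$. Write
$\bar F=(P_0,\dots,P_m)$. View $\ft$ as a subspace of $\C^{m+1}$ and let
$\Lambda$ be its annihilator. Then $\dim\Lambda=(n+1-b)-\delta=q$, and
$\sum\lambda_i=0$ on $\Lambda$ because $\ft$ contains the identity. If
$\Lambda$ were contained in $\{\lambda_i=0\}$, then $\ft$ would contain
the field $x_i\,\partial/\partial x_i$, and $x_i$ would divide $\xi$.
This is excluded. By Lemma~\ref{L:linear}, $G$ is generically the common
kernel of the forms $\sum\lambda_i\,dx_i/x_i$, $\lambda\in\Lambda$. This
proves~(i).

Let $\chi_i\in\ft^*$ be the $i$th diagonal entry, and let
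$\bar V=\bigoplus\bar V_\chi$ be the decomposition into weight spaces.
For $x\in\bar V_\chi$, Euler's identity and~\eqref{e:theta} give
$\theta(A)\bar F(x)=d\,\chi(A)\bar F(x)$. So $\bar F$ maps $\bar V_\chi$
into $\bar V_{\chi'}$, where $\chi'\circ\theta=d\cdot\chi$. The map
$\chi\mapsto\chi'$ is injective, and
$\dim\bar V_\chi\le\dim\bar V_{\chi'}$ since $\bar F$ is finite. It is
therefore a permutation of the weights that preserves their
multiplicities.

Pick a permutation $\sigma$ of $\{0,\dots,m\}$ with
$\chi_{\sigma(i)}\circ\theta=d\cdot\chi_i$. Then $\theta/d$ is the
restriction to $\ft$ of the corresponding permutation of coordinates, so
$\sigma$ preserves $\ft$ and $\Lambda$. Equation~\eqref{e:theta} now
reads
\begin{equation}\label{e:weights}
  \sum_{j=0}^m a_jx_j\frac{\partial P_{\sigma(i)}}{\partial x_j}
  =d\,a_iP_{\sigma(i)},\qquad a\in\ft,\quad 0\le i\le m.
\end{equation}
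This says precisely that each monomial of $P_{\sigma(i)}$ is
$x_i^dx^\lambda$ with $\lambda\in\Lambda$, which is~(ii).

Conversely, assume~(i) and~(ii). Let $W=\{x=0\}$ and let $\ft$ be the
annihilator of $\Lambda$. Then $DF$ preserves $W$,
and~\eqref{e:weights} holds. Since $\sigma$ preserves $\ft$, we
get~\eqref{e:theta} for some $\theta:\ft\to\ft$. Hence $\cD$ is
invariant. The Main Theorem is proved.

%
%
\section{Fibrations, pencils and further remarks}\label{sec:remarks}
We first deduce the two corollaries.

\begin{proof}[Proof of Corollary~A]
  The foliation $\cD$ by the fibers of $\pi$ is invariant, so the Main
  Theorem applies. Let $T\subset\P^n$ be the torus where no coordinate
  vanishes. The leaves of $\cD$ in $T$ are the cosets of a connected Lie
  subgroup $H$. A generic leaf has the same dimension as its Zariski
  closure, so $H$ is an algebraic subtorus. Thus $\Lambda$ is spanned by
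  the lattice $\Lambda\cap\Z^{m+1}$, and the monomials $x^\lambda$
  attached to a basis of this lattice define the quotient map
  $T\to T/H\simeq(\C^*)^q$. This map and $\pi$ have the same generic
  fibers, so they differ by a birational map of the base.
\end{proof}

\begin{proof}[Proof of Corollary~B]
  All entries of $\lambda$ are nonzero. If $m=1$ we are in case~(i), so
  assume $m\ge2$. Suppose that $x_i^dx^{\lambda'}$ is a monomial with
  nonnegative exponents, where $0\ne\lambda'\in\Lambda\cap\Z^{m+1}$. Then
  the $i$th entry of $\lambda'$ is negative and all others are positive.
  So, unless $\lambda$ is of type~(ii), each $P_{\sigma(i)}$ is a
  multiple of $x_i^d$.

  If $\lambda$ is of type~(ii), the same observation shows that
  $P_{\sigma(i)}$ is a multiple of $x_i^d$ for $i\ge1$. The permutation
  $\sigma$ sends $\lambda$ to $\pm\lambda$. Counting negative entries,
  we see that it fixes $\lambda$, so $\sigma(0)=0$. Thus $P_0/x_0^d$ is
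  a polynomial in $x^\lambda$ of degree $l\le d/k$, which we factor.

  In both cases the coefficient of $x_i^d$ in $P_{\sigma(i)}$ is nonzero
  for every $i$, since the $P_j$ have no common zero besides the origin.
  All these coefficients can be made equal to $1$ by scaling the $x_i$,
  because $(t_i)\mapsto(t_i^d/t_{\sigma(i)})$ is an isogeny of
  $(\C^*)^{m+1}$.
\end{proof}

When the generic fiber of $\pi$ is reducible, the components of the
fibers still form an invariant foliation, so $\pi$ is a monomial map
followed by a generically finite one. For pencils, finding the possible
second factors is the one-variable problem raised at the end
of~\cite{DJ}. We do not address it; see~\cite{Pakovich} on
semiconjugate rational functions.

Let us explain why the Linearity Theorem has to enter. Suppose that
$\{A=0\}\subset\P^{n-1}$ is an irreducible hypersurface of degree $k$,
totally invariant for an endomorphism of degree $d>1$. That endomorphism
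has a lift $F_0$ with $A\circ F_0=A^d$. Then $[F_0:t^d]$ is an
endomorphism of $\P^n$ preserving the pencil $[A:t^k]$, all of whose
members except $t^k$ are reduced and irreducible. By Corollary~A, two
members of this pencil are supported on hyperplanes, so $k=1$. Thus the
classification of invariant pencils contains the Linearity Theorem for
hypersurfaces.

Our argument uses that the distribution is single-valued. Invariant webs
give further examples already in the plane, where they are classified
in~\cite{DJ2,FP2}. The corresponding problem for $n\ge3$ is not treated
here.

%
%
\end{document}
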